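\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact values for code sizes in the Plotkin range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For integers $q\geq2$ and $n\geq d\geq1$, the number $A_q(n,d)$ is the greatest size of a code of length $n$ and minimum distance at least $d$ over $q$ symbols. When $d>(1-1/q)n$, a counting argument of Plotkin bounds this number. Levenshtein proved in 1961 that, if the Hadamard conjecture holds, then the bound is exact for $q=2$ and even $d$. Here we prove, unconditionally and for every $q$, that the bound is exact whenever $d\geq(1-1/q)n+C_q\log^{11}n$, with $d$ even if $q=2$. We also prove that, for each $\epsilon>0$, it is exact for all but finitely many triples $(q,n,d)$ with $q\geq3$ and $d\geq(1-(1-\epsilon)/q)n$. The latter statement is false for $\epsilon=0$. We obtain our codes by choosing in advance the multigraph that counts the agreements between words, and then decomposing it into spanning unions of cliques.
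\end{abstract}

\section{Introduction}\label{S:intro}

For integers $q\geq2$, $M\geq2$ and $n\geq d\geq1$, an \emph{$(n,M,d)_q$-code} is a set of $M$ words of length $n$ over $q$ symbols, any two of which differ in at least $d$ positions. The basic extremal problem of coding theory is to find $A_q(n,d)$, the greatest $M$ for which such a code exists.

Let $t_q(M)$ be the number of edges in a complete $q$-partite graph on $M$ vertices whose part sizes differ by at most 1. Plotkin's argument \cite{Plo} (see \cite{BBKO} for this form of it) shows that every $(n,M,d)_q$-code satisfies
\begin{equation}\label{E:plotkin}
d\tbinom{M}{2}\leq n\,t_q(M).
\end{equation}
In the \emph{Plotkin range} $(1-\frac1q)n<d\leq n$ there is a greatest integer $M$ satisfying \eqref{E:plotkin}, which we call $P_q(n,d)$. For example, $P_2(n,d)=2\lfloor d/(2d-n)\rfloor$. Levenshtein \cite{Lev} proved that, if the Hadamard conjecture is true, then $A_2(n,d)=P_2(n,d)$ for all even $d$ in this range. Odd distances reduce to even ones, since $A_2(n,d)=A_2(n+1,d+1)$ for odd $d$.

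Levenshtein's theorem leaves two problems: to dispense with the Hadamard conjecture, and to find an analogue for other alphabets. We solve both, except in a window of polylogarithmic width at the end of the range. Logarithms are natural.

\begin{theorem}\label{T:fixed}
For each integer $q\geq2$ there is a constant $C=C(q)\geq1$ with the following property. Suppose that $n\geq CM\log^{11}M$, and that $d$ is even if $q=2$. Then an $(n,M,d)_q$-code exists if and only if \eqref{E:plotkin} holds.
\end{theorem}

\begin{corollary}\label{C:fixed}
Let $q\geq2$ and $n\geq3$, and suppose that $d$ is even if $q=2$. Then
\[A_q(n,d)=P_q(n,d)\qquad\text{whenever}\qquad\bigl(1-\tfrac1q\bigr)n+C(q)\log^{11}n\leq d\leq n.\]
\end{corollary}

So, for fixed $q$, we determine $A_q(n,d)$ for all but $O(\log^{11}n)$ of the roughly $n/q$ distances in the Plotkin range. Our second theorem concerns large alphabets, and places no restriction on the length.

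\begin{theorem}\label{T:large}
For each $K$ there is a $q_0=q_0(K)$ such that, for $q\geq q_0$ and $M\leq Kq$, an $(n,M,d)_q$-code exists if and only if \eqref{E:plotkin} holds.
\end{theorem}

\begin{corollary}\label{C:uniform}
Let $\epsilon>0$. Then $A_q(n,d)=P_q(n,d)$ for all but finitely many triples $(q,n,d)$ such that $q\geq3$ and $(1-\frac{1-\epsilon}{q})n\leq d\leq n$.
\end{corollary}

The following standard examples show that hypotheses of these kinds are needed.

\begin{theorem}\label{T:fail}
Let $q\geq2$.
\begin{itemize}
\item[\textup{(i)}] If $2q$ divides $n$, $M=qn+1$ and $d=(1-\frac1q)n$, then \eqref{E:plotkin} holds but no $(n,M,d)_q$-code exists.
\item[\textup{(ii)}] The same is true if $q=2$, $n\equiv5\pmod{10}$, $M=6$ and $d=3n/5$.
\item[\textup{(iii)}] $A_q(q+1,q)=P_q(q+1,q)$ if and only if there is an affine plane of order $q$.
\end{itemize}
\end{theorem}

By (i), the bound on $n$ in Theorem~\ref{T:fixed} is best possible up to the polylogarithmic factor. By (ii), the parity condition cannot be dropped. By (iii) and the Bruck--Ryser theorem \cite{BR}, the Plotkin range contains infinitely many triples with $q\geq3$ for which the bound is not attained.

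We now describe the earlier work closest to ours. Levenshtein's construction (see \cite[Chapter~2]{MS}) uses Hadamard matrices of orders near $M$ or $2M$. De Launey and Gordon \cite{dLG} studied what fraction of the binary bound can be reached without the Hadamard conjecture. Mackenzie and Seberry \cite{MacSeb} built optimal ternary codes from generalised Hadamard matrices. Semakov and Zinoviev \cite{SZ} showed that, when $q$ divides $M$, codes with equality in \eqref{E:plotkin} correspond to resolvable designs with block size $M/q$. For fixed block size, the asymptotic existence of resolvable designs is known \cite{RW,Kee}, and the case of Theorem~\ref{T:large} in which $q$ divides $M$ is a short step from the work of Keevash \cite{Kee}. When $q$ does not divide $M$, equality requires a class-uniformly resolvable design with two block sizes, of the kind introduced in \cite{LRV}. In Theorem~\ref{T:fixed} the blocks have size linear in $M$, so theorems for fixed block size do not apply. For fixed $M$ and very large $n$ one can use integral designs \cite{GJ,Wil}, and Kuperberg, Lovett and Peled \cite{KLP} obtained polynomial bounds for several related structures. To our knowledge, no result like Corollary~\ref{C:fixed} was previously known unconditionally for any $q$.

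Our starting point is the method by which Chen, Horsley and Mammoliti \cite{CHM} found exact Zarankiewicz numbers. They read off the edge sizes of an optimal hypergraph from a counting bound. They then prescribe a small defect graph to hold the slack in the bound, and a skeleton that gives the number of edges of each size at each vertex. Edges of the rare sizes are placed by switching, and a decomposition theorem supplies the rest. A code is a hypergraph of the same kind whose edges are grouped into $n$ partitions, and we adapt this method to prove Theorem~\ref{T:large}. For Theorem~\ref{T:fixed} we again prescribe the slack in advance, but the decomposition theorem that we then need (Theorem~\ref{T:decomp}) has to be proved. That proof is the main technical work of the paper.

Section~\ref{S:upper} translates the problem into the language of multigraphs, and Section~\ref{S:tools} collects our tools. Theorem~\ref{T:large} is proved in Section~\ref{S:large}. Theorem~\ref{T:fixed} and the two corollaries are proved in Section~\ref{S:fixed}, and Theorem~\ref{T:fail} in Section~\ref{S:fail}. Section~\ref{S:conc} discusses what remains open.

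\section{Preliminaries and upper bounds}\label{S:upper}

Let $[M]=\{1,\ldots,M\}$. For a multigraph $G$ on $[M]$, we write $G_{uv}$ for the multiplicity of the pair $uv$ and $|G|$ for the number of edges. Multigraphs are added and subtracted as vectors. Throughout, $M=kq+s$ with $0\leq s<q$, and $F$ is the vertex-disjoint union of $s$ copies of $K_{k+1}$ and $q-s$ copies of $K_k$. Thus $|F|=\binom M2-t_q(M)$.

We regard a code as an $M\times n$ array over $\mathbb Z_q$. In its \emph{agreement multigraph}, the multiplicity of $uv$ is the number of columns in which rows $u$ and $v$ agree. A column is \emph{balanced} if each symbol occurs in it $k$ or $k+1$ times, and an array is balanced if all its columns are. So $G$ is the agreement multigraph of a balanced array with $n$ columns exactly when $G$ decomposes into $n$ copies of $F$.

\begin{lemma}\label{L:upper}
Every $(n,M,d)_q$-code satisfies \eqref{E:plotkin}. If equality holds, then the code is balanced and any two of its words are at distance exactly $d$.
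\end{lemma}

\begin{proof}
The pairs of rows that differ in a given column form a complete multipartite graph with at most $q$ parts. There are at most $t_q(M)$ such pairs, with equality only for a balanced column. Now sum over the columns.
\end{proof}

The next lemma lets us spread the slack in \eqref{E:plotkin} evenly.

\begin{lemma}\label{L:even}
For each integer $N\geq0$ there is a multigraph on $[M]$ with $N$ edges in which any two multiplicities differ by at most $1$ and any two degrees differ by at most $1$.
\end{lemma}

\begin{proof}
By adding copies of $K_M$, it is enough to treat $N<\binom M2$. Take a simple graph with $N$ edges that minimises the sum of the squares of the degrees. If $\deg(u)\geq\deg(v)+2$, then some $w\neq v$ is adjacent to $u$ but not to $v$, and replacing $uw$ by $vw$ decreases this sum.
\end{proof}

\begin{definition}
A multigraph is \emph{flat} if any two of its multiplicities differ by at most $4$ and any two of its degrees differ by at most $4$.
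\end{definition}

The extra tolerance in this definition will let us derive binary codes from quaternary ones.

\section{Preliminaries for Theorems~\ref{T:fixed} and \ref{T:large}}\label{S:tools}

We begin with the tools for Theorem~\ref{T:large}. A \emph{$(V,W)$-multigraph} has as its vertex set the disjoint union of $V$ and $W$, and has no edges inside $W$. An \emph{$\ell$-resolution} of it is a decomposition into copies of $K_{\ell+1}$, each with exactly one vertex in $W$. It is \emph{$\ell$-divisible} if every degree in $W$ is a multiple of $\ell$ and every vertex of $V$ has $\ell-1$ times as many edges to $V$ as to $W$.

A simple $(V,W)$-graph is \emph{$(\rho,\gamma,h)$-typical} if there are $\rho_1,\rho_2\in[\rho,1]$ such that the following hold for all $S\subseteq V$ and $S'\subseteq W$ with $|S|+|S'|\leq h$. The set $S\cup S'$ has $(1\pm\gamma)\rho_1^{|S|}\rho_2^{|S'|}|V|$ common neighbours in $V$, and $S$ has $(1\pm\gamma)\rho_2^{|S|}|W|$ common neighbours in $W$.

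The next result is the case of Keevash's generalised partite decomposition theorem in which the graph being packed is $K_{\ell+1}$, with parts of sizes $\ell$ and $1$. See \cite[Section~7]{Kee}, and \cite{Kee2} for the formulation in terms of typicality.

\begin{theorem}[\cite{Kee,Kee2}]\label{T:Keevash}
For each $\ell\geq2$ and $\rho>0$ there are $\gamma>0$, $h$ and $M_0$ such that every $\ell$-divisible $(\rho,\gamma,h)$-typical $(V,W)$-graph with $|V|\geq M_0$ and $|V|/(2\ell)\leq|W|\leq2|V|$ has an $\ell$-resolution.
\end{theorem}

In the next two lemmas $V=[M]$ and $M\to\infty$. We call a $(V,W)$-multigraph \emph{typical} if there is a fixed $\rho>0$ such that, for all fixed $\gamma$ and $h$, its underlying simple graph is eventually $(\rho,\gamma,h)$-typical. Changing $o(M)$ edges at each vertex preserves this property when $|W|=\Theta(M)$.

\begin{lemma}\label{L:resolve}
Fix $\ell\geq2$ and let $M/(2\ell)\leq|W|\leq2M$. Consider a typical $\ell$-divisible $(V,W)$-multigraph whose repeated edges have multiplicity $2$, lie inside $V$ and form a graph of bounded degree. For large $M$, it has an $\ell$-resolution.
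\end{lemma}

\begin{proof}
For each of the $O(M)$ repeated edges in turn, delete a copy of $K_{\ell+1}$ that contains it and has one vertex in $W$. Choose the other vertices of this copy one at a time, from among those chosen fewer than $\sqrt M$ times so far. Typicality allows this, because only $O(\sqrt M)$ vertices are ever excluded and each vertex loses $O(\sqrt M)$ edges. What remains is simple, typical and $\ell$-divisible, so Theorem~\ref{T:Keevash} applies.
\end{proof}

The following lemma is a resolvable version of \cite[Lemma~3.5]{CHM}, and we use the same kind of switching to prove it.

\begin{lemma}\label{L:skeleton}
Fix $\ell\geq2$, and let $n=\Theta(M)$ and $z=o(M)$ be nonnegative integers. Let $A$ be a graph of bounded degree on $V$, and let $a_v$ $(v\in V)$ be nonnegative integers that differ by at most $1$ and sum to $nz\ell$. For large $M$ there are $n$ classes, each made up of $z$ disjoint $\ell$-subsets of $V$, such that each $v$ is in exactly $a_v$ of the sets, no pair is in two of the sets, and no edge of $A$ is in any of them.
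\end{lemma}

\begin{proof}
Assume $z\geq1$, so that $a_v=O(z)$. List the vertices in nonincreasing order of $a_v$, repeat this list cyclically until it has $nz\ell$ terms, and cut it into $n$ classes of $z$ sets. This gives the correct degrees, and the sets in each class are disjoint. Call an occurrence of a pair in a set \emph{bad} if the pair is an edge of $A$ or also lies in another set. Call two vertices \emph{close} if they are equal, adjacent in $A$ or together in a set. Each vertex is close to $O(z)$ vertices.

Suppose that a set $B$ contains a bad occurrence of a pair, and let $x$ be in this pair. We seek a set $B'$ and a vertex $y\in B'$ such that $y$ does not appear in the class of $B$ and is close to no vertex of $B$, while $x$ does not appear in the class of $B'$ and is close to no vertex of $B'$. These conditions exclude $O(z^2)$ of the $nz\ell$ choices of $(B',y)$, so a choice remains. Exchange $x$ and $y$ between $B$ and $B'$. This preserves the degrees and the disjointness, destroys a bad occurrence and creates none. Repeating the exchange proves the lemma.
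\end{proof}

We turn to the tools for Theorem~\ref{T:fixed}. Here $q\geq3$ is fixed and implied constants may depend on it. We use the Euclidean norm for vectors and the operator norm for matrices. A random vector $\zeta$ is \emph{$\nu$-subgaussian} if $\mathbb E\exp\ip v\zeta\leq\exp(\nu\|v\|^2/2)$ for every $v$. We use three standard facts.
\begin{itemize}
\item[(S1)] A vector of mean zero that consists of independent parts, each of norm $O(1)$, on disjoint sets of coordinates is $O(1)$-subgaussian.
\item[(S2)] If $\zeta$ is $\nu$-subgaussian and $Q$ is a linear map, then $Q\zeta$ is $\|Q\|^2\nu$-subgaussian.
\item[(S3)] Suppose that each of $\zeta_1,\zeta_2,\ldots$ is $\nu$-subgaussian given the past, that each $v_i$ is determined before $\zeta_i$ is chosen, and that $\sum\|v_i\|^2\leq\omega$ always. Then $\sum\ip{v_i}{\zeta_i}$ is $\nu\omega$-subgaussian, so its absolute value exceeds $\tau$ with probability at most $2\exp(-\tau^2/(2\nu\omega))$.
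\end{itemize}

Consider real vectors indexed by pairs (column, symbol). A \emph{fractional word} is such a vector whose entries in each column sum to 1. We identify words with the fractional words whose entries are 0 or 1, so the inner product of two words counts their agreements.

A \emph{bundle} is a set of $b$ columns, where $b=b(q)$ is fixed in Lemma~\ref{L:round}. The \emph{totals} of a vector on a bundle are its $q$ sums over the columns of the bundle, one for each symbol. For a bundle $B$, let $\D(B)$ be the space of vectors supported on $B$ whose column sums and totals are all zero. A vector is \emph{constant} on $B$ if it is the same in each column of $B$. Such a vector is orthogonal to $\D(B)$.

A vector $x$ is \emph{mixed} on $B$ if, for some $a\in\{1,\ldots,q-1\}$, its restriction to each column of $B$ is the indicator of a translate of $\{0,\ldots,a-1\}$, and each of the $q$ translates occurs at least $b/(2q)$ times. In this case take columns $c$ and $c'$ carrying $\{0,\ldots,a-1\}$ and $\{1,\ldots,a\}$, and a symbol $a'\notin\{0,a\}$. Let $g$ have entry $1$ at $(c,0)$ and $(c',a')$, entry $-1$ at $(c,a')$ and $(c',0)$, and zeros elsewhere. Then
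\begin{equation}\label{E:move}
g\in\D(B),\qquad\|g\|=2,\qquad\ip gx=1.
\end{equation}
The choice of $a'$ requires $q\geq3$.

\begin{lemma}\label{L:round}
There is a multiple $b\geq10q$ of $q$ for which the following holds. Let $B_1,\ldots,B_L$ be disjoint bundles, and let $y$ be a fractional word on their union, with all entries at least $1/(2q)$ and with integer totals on each bundle. Then there is an $O(1)$-subgaussian vector $\eta\in\D(B_1)+\cdots+\D(B_L)$ such that $y+\eta$ is always a word. If $x$ is mixed on each bundle and $\ip yx$ is an integer, then we can also require that $\ip\eta x=0$.
\end{lemma}

\begin{proof}
A nonnegative matrix with integer row and column sums is a convex combination of nonnegative integer matrices with the same sums. Applying this independently on each bundle gives the first claim, by (S1).

For the second, define the \emph{type} of a column to be the translate that $x$ has there. Let $Y_i$ be the $q\times q$ table obtained from $y$ on $B_i$ by adding together the columns of each type. Its line sums are integers, and $B_i$ contributes $\phi_i(Y_i)$ to $\ip yx$, for a linear form $\phi_i$ with integer coefficients. By \eqref{E:move}, $\phi_i$ maps the lattice of integer tables with zero line sums onto $\mathbb Z$. So this lattice has a basis $X_{i1},X_{i2},\ldots$ with $\phi_i(X_{i1})=1$ and $\phi_i(X_{il})=0$ for $l\geq2$. There are only $q-1$ possible forms, so these bases can be chosen independently of $b$.

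Write $Y_i=Z_i+\sum_l\beta_{il}X_{il}$, where $Z_i$ is an integer table with the same line sums as $Y_i$. Then $\sum_i\beta_{i1}$ is an integer. Independently round each $\beta_{il}$ with $l\geq2$, and each partial sum $\beta_{11}+\cdots+\beta_{i1}$, to its floor or ceiling in a way that preserves its mean. This gives integer tables with the same line sums and the same value of $\sum_i\phi_i(Y_i)$. Each table entry changes by an amount bounded in terms of $q$ alone.

Spread each change equally over the columns of its type. If $b$ is large enough, then the entries of $y$ remain nonnegative. The change to $y$ is $O(1)$-subgaussian by (S1) and (S2). Finally, apply the first sentence of the proof independently to the columns of each type in each bundle. This leaves the tables unchanged, and the total change is $O(1)$-subgaussian by (S3).
\end{proof}

Our last tool will correct the final few rows of an array.

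\begin{lemma}\label{L:sums}
Let $D\to\infty$, let $H\leq D/2$ be a power of $2$ with $H=\Omega(D)$, and let $D\log^2D\leq N\leq2D^2$. For each $h\in\{1,2,4,\ldots,H\}$, let $\mathcal V_h$ consist of $N$ vectors chosen uniformly from those in $\{0,\pm1\}^D$ with exactly $h$ entries of each sign, all choices being independent. Let $\mathcal V$ be the union of these families. There is a constant $c>0$ such that, with probability $1-O(\sqrt{D/N})$, every $y\in\mathbb Z^D$ with zero sum and $\|y-\frac12\sum_{v\in\mathcal V}v\|\leq cN$ is the sum of a subfamily of $\mathcal V$.
\end{lemma}

\begin{proof}
We work in the space of vectors with zero sum. On this space, $S_h=\sum_{v\in\mathcal V_h}vv^{\mathsf T}$ has expectation $\omega_hI$, where $\omega_h=2hN/(D-1)$, and each summand has norm $2h$. By the matrix Chernoff bound \cite[Theorem~1.1]{Tro}, the eigenvalues of $S_h$ lie in $[\omega_h/2,2\omega_h]$ except with probability at most $2D\exp(-\omega_h/(16h))$. So we may assume this for every $h$.

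Let $\theta$ be a unit vector. A vector $v\in\mathcal V_H$ can be generated by choosing $H$ disjoint pairs $\{a,a'\}$ at random and giving each pair opposite signs at random. The sum $Y$ of $(\theta_a-\theta_{a'})^2$ over these pairs satisfies $Y\leq2$ and $\mathbb EY=2H/(D-1)$. By Khintchine's inequality, $\mathbb E|\ip\theta v|=\Omega(\mathbb E\sqrt Y)=\Omega(1)$. The symmetrisation and contraction inequalities \cite[Lemma~6.3 and Theorem~4.12]{LT} give, for independent random signs $\varepsilon_v$,
\[\mathbb E\sup_{\|\theta\|=1}\Bigl|\sum_{v\in\mathcal V_H}\bigl(|\ip\theta v|-\mathbb E|\ip\theta v|\bigr)\Bigr|\leq4\,\mathbb E\Bigl\|\sum_{v\in\mathcal V_H}\varepsilon_vv\Bigr\|\leq4\sqrt{DN}.\]
By Markov's inequality we may therefore assume that $\sum_{v\in\mathcal V_H}|\ip\theta v|\geq2cN$ for all unit vectors $\theta$. By the separating hyperplane theorem, the set $\{\sum_{v\in\mathcal V_H}z_vv:|z_v|\leq\frac12\}$ then contains the ball of radius $cN$.

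Now fix $\mathcal V$ and $y$. We can write $y=\sum_{v\in\mathcal V}z_vv$, with $z_v\in[0,1]$ on $\mathcal V_H$ and $z_v=\frac12$ elsewhere. For $h=H,H/2,\ldots,2$ in turn, round the coefficients on $\mathcal V_h$ independently to 0 or 1, preserving their means. If this lowers the sum by the vector $\rho$, then restore the sum by adding $\ip{v'}{S_{h/2}^{-1}\rho}$ to $z_{v'}$ for each $v'\in\mathcal V_{h/2}$. Each such increment is $\nu$-subgaussian with
\[\nu=O\bigl(\|S_h\|\,\|S_{h/2}^{-1}\|^2\,\|v'\|^2\bigr)=O(D/N).\]
So for some outcome all the increments are at most $\frac12$ in absolute value, and we choose that outcome.

At the end only the coefficients on $\mathcal V_1$ can be fractional. They lie in $[0,1]$, and $\sum_{v\in\mathcal V_1}z_vv$ is an integer vector. The vectors in $\mathcal V_1$ form the incidence matrix of a directed multigraph, which is totally unimodular. So these coefficients can also be replaced by zeros and ones.
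\end{proof}

\section{Achieving the bound over large alphabets}\label{S:large}

We first decompose a multigraph that is close to $K_M$. Higher multiplicities will be handled by passing the defect from each copy of $K_M$ to the next.

\begin{lemma}\label{L:layer}
Fix $k\geq2$ and let $q$ be sufficiently large. Let $G=K_M+A'-A$, where $A$ and $A'$ are simple graphs of maximum degree at most $k$. If the degrees of $G$ differ by at most $1$ and $|G|=n|F|$ for an integer $n$, then $G$ decomposes into $n$ copies of $F$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $q\to\infty$ and $s/q\to\sigma$ for some $\sigma\in[0,1]$. Since $(k-1)M\leq2|F|\leq kM$, we have $(\frac1k-o(1))M\leq n\leq(1+o(1))M$.

The skeleton is forced: a vertex $v$ must lie in $a_v=\deg_G(v)-(k-1)n$ cliques of size $k+1$. The integers $a_v$ differ by at most 1 and sum to $ns(k+1)$, so $0\leq a_v\leq n$. Let $V=[M]$, let $W$ be a set of $n$ new vertices, and add to $G$ all edges between $V$ and $W$. We will colour the edges red and blue so that
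\begin{itemize}
\item[($*$)] each $v\in V$ has $ka_v$ red edges to $V$ and $a_v$ red edges to $W$, and each vertex of $W$ has red degree $s(k+1)$.
\end{itemize}
The corresponding blue degrees are $(k-1)(n-a_v)$, $n-a_v$ and $k(q-s)$. So the red multigraph is $(k+1)$-divisible and the blue one is $k$-divisible. If they have a $(k+1)$-resolution and a $k$-resolution respectively, then the cliques through each vertex of $W$ give a copy of $F$, and we have a contradiction.

\smallskip\textbf{Case 1.} Suppose that $\sigma=0$. Apply Lemma~\ref{L:skeleton} with $\ell=k+1$ and $z=s$, and index the classes by $W$. Colour red one copy of each pair inside each set, and the edges joining each set to the index of its class. Colour all other edges blue. Then ($*$) holds and the red graph has a $(k+1)$-resolution. The blue multigraph misses only $o(M)$ of the possible pairs at each vertex, so it is typical and Lemma~\ref{L:resolve} applies.

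\smallskip\textbf{Case 2.} Suppose that $\sigma=1$. Argue as in Case 1 with the colours exchanged, using Lemma~\ref{L:skeleton} with $\ell=k$, $z=q-s$ and degrees $n-a_v$.

\smallskip\textbf{Case 3.} Suppose that $0<\sigma<1$. Colour red a uniformly random set of $ns\binom{k+1}2$ edges of $G$ and a uniformly random set of $ns(k+1)$ edges between $V$ and $W$, and colour the rest blue. Both proportions tend to limits in $(0,1)$. By Chernoff bounds, the following hold with probability $1-o(1)$. Both colour classes are typical, and each degree in ($*$) is within $M^{2/3}$ of its target. Also, any two vertices of $V$ are joined by $\Omega(M)$ paths of length two, coloured red then blue, through each of $V$ and $W$, and any two vertices of $W$ are joined by $\Omega(M)$ such paths through $V$.

Each of the three kinds of degree in ($*$) has the correct sum. While some vertex is above its target, choose another that is below its target for the same kind of degree, and exchange the colours on one of these paths from the first to the second. No other degree changes. There are $O(M^{5/3})$ exchanges, so we can always use an unaltered path whose middle vertex has been used fewer than $M^{3/4}$ times. We reach ($*$) after recolouring $o(M)$ edges at each vertex, and Lemma~\ref{L:resolve} applies to both colours.
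\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:large}.}}]
Necessity is Lemma~\ref{L:upper}. Suppose that \eqref{E:plotkin} holds. If $M\leq q$ we can use constant words, so assume $M>q$. Put $\lambda=n-d$ and $n_i=\lfloor i\binom M2/|F|\rfloor$. Then \eqref{E:plotkin} says that $n\leq n_\lambda$, so it suffices to find $n_\lambda$ edge-disjoint copies of $F$ in $\lambda K_M$.

If $M\leq2q$, then the edges of $F$ form a matching. The multigraph $\lambda K_M$ has a proper edge colouring with $\lambda\binom M2/\lfloor M/2\rfloor\leq n_\lambda$ colours. Exchanges on alternating paths give a proper colouring with $n_\lambda$ colours whose class sizes differ by at most 1 (see \cite{McD}). Each class then has at least $|F|$ edges.

Otherwise $2\leq k\leq K$. For $0\leq i\leq\lambda$, use Lemma~\ref{L:even} to choose a simple graph $A_i$ with $i\binom M2-n_i|F|<|F|$ edges whose degrees differ by at most 1. Label it so that its degrees are nonincreasing, and note that they are at most $k$. For $i\geq1$, the multigraph $K_M+A_{i-1}-A_i$ has $(n_i-n_{i-1})|F|$ edges, and our labelling ensures that its degrees differ by at most 1. By Lemma~\ref{L:layer} it decomposes into copies of $F$. These multigraphs sum to $\lambda K_M-A_\lambda$, which gives the result.
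\end{proof}

\section{Achieving the bound over a fixed alphabet}\label{S:fixed}

Most of this section is devoted to the following decomposition theorem.

\begin{theorem}\label{T:decomp}
For each $q\geq3$ there is a constant $C$ such that, if $M>q$, $q\nmid M$ and $n\geq CM\log^{11}M$, then every flat multigraph on $[M]$ with $n|F|$ edges decomposes into $n$ copies of $F$.
\end{theorem}

Bounded values of $M$ are covered by the integral design argument of \cite{GJ,Wil}.

\begin{lemma}\label{L:bounded}
For fixed $M>q\geq3$ with $q\nmid M$, the conclusion of Theorem~\ref{T:decomp} holds for all large $n$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the lattice generated by the differences of copies of $F$ on $[M]$. Take $x$ and $x'$ in one component of $F$, $y$ in a second and $z$ in a third. For the transpositions $\sigma=(x\,y)$ and $\tau=(x'\,z)$ we have
\[F-\sigma F-\tau F+\sigma\tau F=xx'-x'y+yz-zx.\]
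Such alternating $4$-cycles generate all integer weightings of $K_M$ whose degrees are zero \cite{GJ}. Since $F$ has vertices of degrees $k-1$ and $k$, a difference of two copies can also move one unit of degree between any two vertices. So $\mathcal L$ contains every integer weighting of total weight zero.

Let $G$ be flat with $n|F|$ edges, and write $n=aM!+a'$ with $0\leq a'<M!$. The weighting $G-a\sum_\pi\pi F-a'F$, where $\pi$ ranges over the permutations of $[M]$, has total weight zero and entries bounded in terms of $M$. It is therefore an integer combination of the $\pi F$ with bounded coefficients. For large $a$, this expresses $G$ as a nonnegative integer combination of the $\pi F$.
\end{proof}

Until the end of the proof of Lemma~\ref{L:finish}, we assume that $q\geq3$ is fixed, $M$ is large, $s\neq0$ and $G$ is flat with $n|F|$ edges. We put $\Lambda=\log M$, assume that $M\Lambda^{11}\leq n\leq M^2$, and define
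\[T=\lceil\Lambda^3\rceil,\qquad m=M-T,\qquad L=\lfloor n/(4bM)\rfloor,\qquad G_{u0}=\deg_G(u)-(k-1)n\quad(u\in[M]).\]

We choose the first $m$ rows one at a time from the symbols that remain in each column, as in Baranyai's method \cite{Bar}. The uniform fractional choice has almost the correct agreements with the earlier rows. We round it a few columns at a time, and cancel each rounding error by a least squares correction on the columns not yet rounded. Corrections of this kind appear in Klein's algorithm \cite{Kle} and in the Gram--Schmidt walk \cite{BDGL}. To make the agreements exact, we keep certain columns identical until row $j$, and use them to settle the agreement of each later row with row $j$. The last $T$ rows are repaired with columns set aside at the start, in the manner of the absorbing method \cite{RRS}.

\smallskip\noindent\textbf{The columns.} Let $H$ be the greatest power of 2 with $H\leq k/2$. We divide the $n$ columns as follows.
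\begin{itemize}
\item For each integer $j$ with $-M<j\leq m$, there are $L$ bundles of \emph{level} $j$.
\item For each $u$ with $m<u<M$ and each $h\in\{1,2,4,\ldots,H\}$, there are $\lfloor n/(100\Lambda^4)\rfloor$ pairs of columns, called \emph{$(u,h)$-switches}.
\item The remaining columns are \emph{single}.
\end{itemize}
The bundles and the switches each use at most $n/2$ columns.

In each column we designate $s$ \emph{heavy} symbols, which will occur $k+1$ times. In a bundle of level at most 0, each translate of $\{0,\ldots,s-1\}$ is the heavy set of $b/q$ columns. In all other columns the heavy set is $\{0,\ldots,s-1\}$. Let $x_0$ be the indicator vector of the heavy symbols.

Fix distinct symbols $\alpha$, $\beta$ and $\delta$ such that $\{0,\ldots,s-1\}$ contains both or neither of $\alpha$ and $\beta$. To fill a $(u,h)$-switch, take a balanced column with the given heavy set, and a copy of it in which $h$ entries $\alpha$ have been exchanged with $h$ entries $\delta$. Then permute the rows of this $M\times2$ array uniformly at random. Fill each single column with a uniformly random balanced column having the given heavy set. These choices are independent, and we expose them one row at a time.

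\smallskip\noindent\textbf{The invariants.} Suppose that rows $x_1,\ldots,x_{i-1}$ have been chosen. Put
\[R_i=k\mathbf 1+x_0-x_1-\cdots-x_{i-1},\qquad p_i=\frac{R_i}{M-i+1},\qquad\xi_0=x_0,\qquad\xi_t=x_t-p_t\quad(1\leq t<i).\]
So $R_i$ counts the unused symbols, and $p_i$ is a fractional word. Let $\D_j$ be the sum of the spaces $\D(B)$ over the bundles of level $j$. For $j\geq-M$, let $\D_{>j}=\sum_{j'>j}\D_{j'}$, let $\Pi_j$ be the orthogonal projection onto $\D_{>j}$, and put
\[I_j=\{t:0\leq t<i,\ t>j\},\qquad\xi^j_t=\frac{\Pi_j\xi_t}{\sqrt{L(t-j)}}\quad(t\in I_j).\]
Let $\Gamma_j$ be the strictly lower triangular part of the Gram matrix of the vectors $\xi^j_t$ $(t\in I_j)$.

\begin{definition}
The sequence $x_1,\ldots,x_{i-1}$ is \emph{good} if it agrees with the random filling outside the bundles and
\begin{itemize}
\item[(G1)] $\ip{x_t}{x_{t'}}=G_{tt'}$ for $0\leq t'<t<i$;
\item[(G2)] for $0\leq t<i$, the vector $x_t$ is mixed on each bundle of level at most $t$ and constant on each bundle of higher level;
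\item[(G3)] all entries of $p_1,\ldots,p_i$ are within $1/(10q)$ of $1/q$;
\item[(G4)] $\|\Gamma_j\|\leq1/64$ for each $j\geq-M$.
\end{itemize}
\end{definition}

The empty sequence is good. We record some properties of any good sequence. By (G2), $\xi_t$ is orthogonal to $\D_{>t}$. By \eqref{E:move} and (G3), the projection of $\xi_t$ onto $\D(B)$ has norm between $\frac14$ and $O(1)$ for each bundle $B$ of level at most $t$. With (G4), this shows that
\begin{equation}\label{E:eigen}
\text{the Gram matrix of the $\xi^j_t$ $(t\in I_j)$ has all its eigenvalues between $\tfrac1{32}$ and $O(1)$.}
\end{equation}
Let $\Sp_j$ be the span of these vectors. By \eqref{E:eigen}, for any reals $w_t$ $(t\in I_j)$ there is a unique $\kappa\in\Sp_j$ with $\ip\kappa{\xi_t}=w_t$ for all $t\in I_j$, and
\begin{equation}\label{E:solve}
\|\kappa\|^2\leq32\sum_{t\in I_j}\frac{w_t^2}{L(t-j)}.
\end{equation}

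Next, (G1) and the identity $\sum_uG_{u0}=ns(k+1)=\ip{R_1}{x_0}$ give
\begin{equation}\label{E:remain}
\ip{R_i}{x_t}=\sum_{u\geq i}G_{ut}\qquad(0\leq t<i).
\end{equation}
For $i\leq m$, call a fractional word $y$ \emph{exact} if $\ip y{x_t}=G_{it}$ for $0\leq t<i$. Since $p_t$ lies in the span of $\mathbf1,x_0,\ldots,x_{t-1}$, exactness is equivalent to a system of equations
\begin{equation}\label{E:exact}
\ip{y-p_i}{\xi_t}=w_{it}\qquad(0\leq t<i).
\end{equation}
We claim that $|w_{it}|\leq8$. For exact $y$, flatness and \eqref{E:remain} give $|\ip{y-p_i}{x_t}|\leq4$. Also, for $t\geq1$, \eqref{E:remain} shows that $\ip{y-p_i}{R_t}$ is the degree of $i$ minus the average degree of $i,\ldots,M$, where degrees are taken in the multigraph that $G$ induces on $\{t,\ldots,M\}$. So $|\ip{y-p_i}{p_t}|\leq4$, and the claim follows.

Applied to the earlier rows, the claim shows that the Gram matrix of $\xi_0,\ldots,\xi_{i-1}$ has off-diagonal entries $O(1)$. Its diagonal entries are $O(n)$, and so
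\begin{equation}\label{E:bessel}
\sum_{t=0}^{i-1}\ip v{\xi_t}^2=O(n\|v\|^2)\qquad\text{for every vector $v$.}
\end{equation}

\begin{lemma}\label{L:step}
Let $1\leq i\leq m$, and condition on a history that has produced a good sequence $x_1,\ldots,x_{i-1}$. There are a vector $\mu_i$ with $\|\mu_i\|^2=O(1/L)$ and an $O(\Lambda)$-subgaussian vector $\zeta_i$ such that, with probability $1-\exp(-\Omega(\Lambda^2))$, the vector $x_i=p_i+\mu_i+\zeta_i$ is a word that agrees with the random filling outside the bundles, and $x_1,\ldots,x_i$ satisfy \textup{(G1)} and \textup{(G2)}.
\end{lemma}

\begin{proof}
Let $\mu_i\in\Sp_{-M}$ satisfy $\ip{\mu_i}{\xi_t}=w_{it}$ for $0\leq t<i$. Then $p_i+\mu_i$ is exact, and $\|\mu_i\|^2=O(1/L)$ by \eqref{E:solve}.

\smallskip\textbf{The corrections.} For $-M\leq j\leq i$ and any vector $v$, let $K_jv\in\Sp_j$ be defined by $\ip{K_jv}{\xi_t}=\ip v{\xi_t}$ for all $t\in I_j$. Let $\E_{-M}$ be the orthogonal complement of $\D_{>-M}$. Let $\E_j=\{v\in\D_j:\ip v{x_j}=0\}$ for $0\leq j<i$, and let $\E_j=\D_j$ for the remaining values of $j$. Let $Q_j$ be the restriction of $I-K_j$ to $\E_j$.

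By (G2), both $\E_j$ and $\Sp_j$ are orthogonal to each $\xi_t$ with $0\leq t<i$ and $t\leq j$. Hence the image of $Q_j$ is orthogonal to all of $\xi_0,\ldots,\xi_{i-1}$. By \eqref{E:solve} and \eqref{E:bessel}, $\|Q_{-M}\|^2=O(1+n/(LM))=O(1)$. For $j>-M$ and $v\in\E_j$ we have $\ip v{\xi_t}^2=O(L\|v\|^2)$, so \eqref{E:solve} gives $\|Q_j\|^2=O(\Lambda)$.

We will twice use the following observation.
\begin{itemize}
\item[($\dagger$)] If $v\in\D_{>j}$ is orthogonal to $\xi_0,\ldots,\xi_{i-1}$, then $v$ is orthogonal to the image of $Q_{j'}$ for each $j'\leq j$.
\end{itemize}
Indeed, $v$ is orthogonal to $\E_{j'}$ because $v\in\D_{>j'}$, and to $\Sp_{j'}$ because $\ip v{\Pi_{j'}\xi_t}=\ip v{\xi_t}=0$.

By ($\dagger$), the images of the maps $Q_j$ are mutually orthogonal. Projecting $v$ onto these images gives $\sum_j\|Q_j^{\mathsf T}v\|^2=O(\Lambda\|v\|^2)$. So, by (S3), if each $\eta_j\in\E_j$ is $O(1)$-subgaussian given its predecessors, then
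\begin{equation}\label{E:partial}
\textstyle\sum_{j'\leq j}Q_{j'}\eta_{j'}\text{ is $O(\Lambda)$-subgaussian for each $j$.}
\end{equation}

\smallskip\textbf{The rounding.} Start with $y=p_i+\mu_i$. At stage $j$, for $j=-M,\ldots,i$, we choose $\eta_j\in\E_j$ with zero column sums and add $Q_j\eta_j$ to $y$. Thus $y$ is always an exact fractional word. We let $\zeta_i=\sum_jQ_j\eta_j$.

At stage $-M$ we define $p_i+\eta_{-M}$ as follows, making all choices independently. Outside the bundles it is row $i$ of the random filling. On a bundle of level greater than $i$, where $p_i$ is constant, it is a constant word whose symbol is drawn according to $p_i$. On any other bundle, we round each total of $p_i$ to its floor or ceiling, preserving the means and the sum of the totals, and spread the changes equally over the $b$ columns. The vector $\eta_{-M}$ has mean zero and is constant on each bundle. So it lies in $\E_{-M}$, and it is $O(1)$-subgaussian by (S1).

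The vectors $\mu_i$ and $K_j\eta_j$ have zero totals and are supported on bundles of level less than $i$. So from now on $y$ has integer totals on each bundle, and is a word outside the bundles of level at most $i$.

At stage $j>-M$, we may assume inductively that $y$ is also a word on the bundles of level less than $j$. If $y$ has an entry less than $1/(2q)$ at level $j$, we declare failure and set $\eta_j,\ldots,\eta_i$ to zero. Otherwise we obtain $\eta_j$ by applying Lemma~\ref{L:round} to the bundles of level $j$, using its second part with $x=x_j$ if $0\leq j<i$. In that case we must check that level $j$ contributes an integer to $\ip y{x_j}$. This holds because $\ip y{x_j}=G_{ij}$, because $x_j$ is constant and $y$ has integer totals on each bundle of higher level, and because $y$ is a word everywhere else. As $K_j\eta_j\in\D_{>j}$, after this stage $y$ is a word on all levels up to $j$.

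If no stage fails, then we end with an exact word $x_i$, so (G1) holds. On each bundle of level at most $i$, its totals are at least $9b/(10q)-1\geq b/(2q)$, so (G2) holds.

\smallskip\textbf{The probability of failure.} Let $v$ be a coordinate vector belonging to a bundle of level $j+1\leq i$. After stage $j$, the corresponding entry of $y$ is at least
\[\frac9{10q}-\frac1b-\|\mu_i\|-|X|,\qquad\text{where }X=\sum_{j'\leq j}\ip v{K_{j'}\eta_{j'}}.\]
Let $v'=\Pi_jv$, which also equals $\Pi_{-M}v$. For $j'\leq j$ we have $K_{j'}\eta_{j'}\in\D_{>-M}$ and $\ip{v'}{\eta_{j'}}=0$. Applying ($\dagger$) to $v'-K_jv'$ now gives
\[-X=\sum_{j'\leq j}\ip{v'}{Q_{j'}\eta_{j'}}=\sum_{j'\leq j}\ip{K_jv'}{Q_{j'}\eta_{j'}}.\]
Since $v'$ is supported on one bundle, $\ip{v'}{\xi_t}=O(1)$, and so $\|K_jv'\|^2=O(\Lambda/L)$ by \eqref{E:solve}. By \eqref{E:partial}, $X$ is $O(\Lambda^2/L)$-subgaussian. As $L=\Omega(\Lambda^{11})$, the probability that $|X|>1/(10q)$ is $\exp(-\Omega(\Lambda^2))$. When $|X|\leq1/(10q)$, the entry is at least $1/(2q)$. A union bound over the at most $qM^2$ coordinates completes the proof.
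\end{proof}

\begin{lemma}\label{L:process}
With probability $1-o(1)$, repeated use of Lemma~\ref{L:step} produces a good sequence $x_1,\ldots,x_m$.
\end{lemma}

\begin{proof}
Stop the process if a step fails or the sequence ceases to be good, and let $\mu_i=\zeta_i=0$ for each step that is not attempted. With probability $1-o(1)$ no attempted step fails. After a successful step we have $\xi_i=\mu_i+\zeta_i$. It remains to show that (G3) and (G4) persist.

After $i$ successful steps,
\[p_{i+1}=p_1-\sum_{t=1}^i\frac{\mu_t+\zeta_t}{M-t}.\]
In any coordinate, $p_1$ is within $1/M$ of $1/q$ and the vectors $\mu_t$ contribute $O(\Lambda/\sqrt L)=o(1)$. By (S3), the contribution of the vectors $\zeta_t$ is $O(\Lambda/T)$-subgaussian. Since $\Lambda/T\leq\Lambda^{-2}$, a union bound shows that, with probability $1-o(1)$, (G3) is never violated.

Now fix $j$. The $(i,t)$ entry of $\Gamma_j$, for $t<i$, is $\ip{\mu_i+\zeta_i}{\xi^j_t}/\sqrt{L(i-j)}$. At each attempted step \eqref{E:eigen} holds, so the squares of the terms involving the vectors $\mu_i$ sum to $O(\Lambda/L^2)$. Let $Z$ be the matrix of the terms involving the vectors $\zeta_i$, with zero rows for the steps not attempted.

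For a power $h$ of 2, let $Z_h$ consist of the rows of $Z$ with $h\leq i-j<2h$. Only its columns with $0<t-j<2h$ can be nonzero. For fixed unit vectors $\theta$ and $\theta'$,
\[\theta^{\mathsf T}Z_h\theta'=\sum_i\Bigl\langle\zeta_i,\ \frac{\theta_i}{\sqrt{L(i-j)}}\sum_{t<i}\theta'_t\xi^j_t\Bigr\rangle,\]
and this is $O(\Lambda/(Lh))$-subgaussian by \eqref{E:eigen} and (S3). Now $\|Z_h\|$ is at most twice the maximum of this expression over two $\frac14$-nets of the unit spheres, of sizes at most $9^h$ and $9^{2h}$. So
\[\Pr\bigl(\|Z_h\|>\Lambda^{-2}\bigr)\leq2\cdot9^{3h}\exp\bigl(-\Omega(Lh/\Lambda^5)\bigr)=\exp(-\Omega(\Lambda^2)).\]
There are $O(M)$ values of $j$ and $O(\Lambda)$ values of $h$. So, with probability $1-o(1)$, we have $\|Z\|=O(1/\Lambda)$ for every $j$. In that event $\|\Gamma_j\|=o(1)$ after every successful step, and (G4) is never violated.
\end{proof}

\begin{lemma}\label{L:finish}
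There is a balanced array whose agreement multigraph is $G$.
\end{lemma}

\begin{proof}
Run the process of Lemma~\ref{L:process}, and let $U=\{m+1,\ldots,M\}$. Expose the rest of the switches and single columns. In each column of each bundle, independently, assign the $T$ unused symbols to the rows in $U$ in a uniformly random order. This gives a balanced array with rows $x_1,\ldots,x_M$. Define its \emph{errors} by $E_{ut}=G_{ut}-\ip{x_u}{x_t}$ for $u\in[M]$ and $t\in\{0,\ldots,M\}\setminus\{u\}$. They vanish when $u,t\leq m$.

Condition on the good sequence $x_1,\ldots,x_m$. By \eqref{E:remain}, for $u\in U$ and $0\leq t\leq m$, the expectation of $\ip{x_u}{x_t}$ is the average of $G_{u't}$ over $u'\in U$. Equation \eqref{E:remain} also gives $\|R_{m+1}\|^2=nT+\sum G_{uu'}$, where the sum is over ordered pairs of distinct elements of $U$. So the expected agreement between two rows in $U$ is the average multiplicity of $G$ on $U$. By flatness, (G3) and Hoeffding's inequality, the following hold with probability $1-o(1)$.
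\begin{itemize}
\item[(a)] Every error is $O(\Lambda\sqrt n)$.
\item[(b)] For all distinct $u,u'\in U$, there are $\Omega(n)$ columns of bundles in which row $u$ has a heavy symbol and row $u'$ does not.
\end{itemize}

\smallskip\textbf{The switches.} Fix $u$ with $m<u<M$. Call a $(u,h)$-switch \emph{usable} if, in both its columns, row $u$ has symbol $\beta$ and row $M$ has symbol $\alpha$. Since $h\leq k/2$, this has probability $\Omega(1)$. So there is an $N=\Theta(n/\Lambda^4)$ such that, with probability $1-o(1)$, there are at least $N$ usable switches of each kind. We consider only the first $N$ of each kind. Conditional on which switches are usable, their other rows are still permuted uniformly and independently.

Exchanging the entries of rows $u$ and $M$ in the first column of a usable switch adds a vector $v^0\in\{0,\pm1\}^{[M]\setminus\{u,M\}}$ to the agreements of row $u$, and subtracts it from those of row $M$. No other agreement changes. The vector $v^0$ has zero sum and zero mean, because $\alpha$ and $\beta$ occur equally often. In the second column the corresponding vector is $v^0+v$, where $v$ is uniformly distributed among the vectors with $h$ entries $1$, $h$ entries $-1$ and all other entries 0.

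We will make the exchange in exactly one column of each of these switches. The total effect is $\sum v^0$ plus the sum of any chosen subfamily of the vectors $v$. By Hoeffding's inequality in each coordinate, $\|\sum(v^0+\frac12v)\|=O(\Lambda\sqrt{nM})$ for every $u$, with probability $1-o(1)$. Since $n\geq M\Lambda^{11}$, we have $\Lambda\sqrt{nM}=o(N)$ and $T\sqrt{M/N}=o(1)$. So Lemma~\ref{L:sums}, with $D=M-2$, shows that the following holds with probability $1-o(1)$.
\begin{itemize}
\item[(c)] Let $m<u<M$, and let $y\in\mathbb Z^{[M]\setminus\{u,M\}}$ have zero sum and norm $O(\Lambda\sqrt{nM})$. Then exchanges in the switches for $u$ can add $y$ to the agreements of row $u$ and subtract it from those of row $M$.
\end{itemize}

\smallskip\textbf{The repair.} Fix an outcome in which the process succeeds and (a), (b) and (c) hold. The errors $E_{u0}$ sum to zero. While they are not all zero, choose $u,u'\in U$ with $E_{u0}<0<E_{u'0}$, and exchange the entries of these rows in a previously unaltered column given by (b). Each row takes part in $O(\Lambda\sqrt n)$ exchanges, so there are enough columns and (a) remains true.

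In a balanced array, the agreements of row $u$ with the other rows sum to $(k-1)n+\ip{x_u}{x_0}$. So we now have
\begin{equation}\label{E:rowsum}
\sum_{t\in[M]\setminus\{u\}}E_{ut}=0\qquad\text{for each }u\in[M].
\end{equation}
The operations in (c) preserve \eqref{E:rowsum}.

For each $u$ with $m<u\leq M-2$, define $y^u$ by
\[y^u_t=E_{ut}\quad(1\leq t<u),\qquad y^u_t=0\quad(u<t<M-1),\qquad y^u_{M-1}=\sum_{t>u}E_{ut}.\]
By \eqref{E:rowsum} this vector has zero sum. By (a), its last entry is $O(T\Lambda\sqrt n)$ and its norm is $O(\Lambda\sqrt{nM})$. Apply (c) to all these vectors. They use disjoint sets of columns, so their effects add, and afterwards there are no errors among the first $M-2$ rows.

With the errors updated, \eqref{E:rowsum} gives $E_{M-1,t}=-E_{Mt}$ for $t\in[M-2]$. It also gives
\[\sum_{t\in[M-2]}E_{M-1,t}=-E_{M-1,M}=\sum_{t\in[M-2]}E_{Mt},\]
so both sums are zero. The vector $(E_{M-1,t})_{t\in[M-2]}$ still has norm $O(\Lambda\sqrt{nM})$, so we may apply (c) to it with $u=M-1$. Now there are no errors among the first $M-1$ rows, and hence none at all by \eqref{E:rowsum}.
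\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:decomp}.}}]
By Lemma~\ref{L:bounded} and a suitable choice of $C\geq1$, we may assume that $M$ is large. If $n\leq M^2$, apply Lemma~\ref{L:finish}. Otherwise write $n=n'+a\binom M2$ with $\binom M2\leq n'<2\binom M2$. Then $G$ is the sum of $a$ copies of $|F|K_M$ and a flat multigraph with $n'|F|$ edges. Lemma~\ref{L:finish} applies to each of these.
\end{proof}

We can now prove Theorem~\ref{T:fixed} and the two corollaries.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:fixed}.}}]
Necessity is Lemma~\ref{L:upper}, so suppose that \eqref{E:plotkin} holds.

\smallskip\textbf{Case 1.} Suppose that $q\geq3$. We may assume that $M>q$. Use Lemma~\ref{L:even} to choose $G$ with $n|F|$ edges. By \eqref{E:plotkin}, its average multiplicity is at most the integer $n-d$, and hence so is each multiplicity. So it suffices to decompose $G$ into copies of $F$. If $q\nmid M$, then Theorem~\ref{T:decomp} does this.

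If $q\mid M$, then $G$ is regular of degree $(k-1)n$. Let $G'$ and $F'$ be obtained from $G$ and $F$ by deleting a vertex. Then $G'$ is flat and has $n|F'|$ edges, so Theorem~\ref{T:decomp} decomposes it into copies of $F'$. Add the deleted vertex to the smallest component of each copy. The sum of the resulting copies of $F$ is regular of degree $(k-1)n$ and agrees with $G$ away from one vertex, so it equals $G$.

\smallskip\textbf{Case 2.} Suppose that $q=2$ and $d$ is even. Let $r=\lceil M/2\rceil$ and $M'=2r-1$. Then \eqref{E:plotkin} is equivalent to $M'd\leq nr$, and we construct a code with $2r$ words. This is trivial for $r=1$. For $r=2$, repeat each of $000$, $011$, $101$ and $110$ exactly $d/2$ times and pad with zeros. So assume that $r\geq3$.

Use Lemma~\ref{L:even} to choose a multigraph $J$ on $[M']$ with $n\binom r2$ edges. Its average multiplicity is $nr/(2M')\geq d/2$, so each multiplicity is at least $d/2$. The integers $f(u)=nr-2\deg_J(u)$ have the same parity, differ by at most 2, and have average $nr/M'\geq d$. So either all of them are at least $d$, or all equal $d\pm1$ and at most $r-1$ equal $d-1$. Choose a set $S$ of $r-1$ vertices that contains every $u$ with $f(u)=d-1$, and let $B$ be the complete bipartite graph between $S$ and $[M']\setminus S$.

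Write $n=3n'+2a$ with $a\in\{1,2,3\}$, and let $G=n'K_{M'}-J+aB$. Since $t_4(M')=3\binom r2$ and $|B|=2\binom r2$, the total weight of $G$ is $n'\bigl(\binom{M'}2-t_4(M')\bigr)$. Its multiplicities differ by at most 4, as do its degrees. If $C(2)$ is large enough, then its multiplicities are nonnegative and Theorem~\ref{T:decomp} applies with $q=4$. We obtain $M'$ quaternary words of length $n'$ whose distances are given by $J-aB$.

Replace the four symbols by $000$, $011$, $101$ and $110$, and append $2a$ columns equal to the indicator of $S$. This gives $M'$ binary words of length $n$, with distances $2J_{uv}\geq d$. As $M'$ is odd and the quaternary array is balanced, each binary column contains its two symbols $r$ and $r-1$ times. Add the word that has the less frequent symbol in each column. The distances from any word to the others now sum to $nr$, so the new word is at distance $f(u)$ from word $u$. If some $f(u)$ equals $d-1$, then change the new word in one appended column. This raises its distances to the words in $S$ by 1, and lowers its other distances from $d+1$ to $d$.
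\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollaries~\ref{C:fixed} and \ref{C:uniform}.}}]
Let $M=P_q(n,d)$. By Lemma~\ref{L:upper}, it suffices to find an $(n,M,d)_q$-code. Since $t_q(M)\leq(1-\frac1q)M^2/2$, inequality \eqref{E:plotkin} gives
\begin{equation}\label{E:simple}
M\leq\frac d{d-(1-\frac1q)n}.
\end{equation}
In Corollary~\ref{C:fixed} this gives $M\leq n/(C\log^{11}n)\leq n$. So $n\geq CM\log^{11}M$ and Theorem~\ref{T:fixed} applies.

In Corollary~\ref{C:uniform} it gives $M\leq q/\epsilon$. Theorem~\ref{T:large} applies if $q\geq q_0(1/\epsilon)$. For each smaller $q$, the value of $M$ is bounded, and Theorem~\ref{T:fixed} applies for all but finitely many $n$.
\end{proof}

\section{Failing to achieve the upper bound}\label{S:fail}

The three obstructions below are well known. We include the arguments for completeness.

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{T:fail}.}}]
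\textbf{(i).} Inequality \eqref{E:plotkin} holds because $t_q(M)\geq(1-\frac1q)\binom M2$. In an $(n,M,d)_q$-code, some $n+1$ words would share their first symbol, and deleting this symbol would give an $(n-1,n+1,d)_q$-code. But \eqref{E:simple} bounds the size of a code with this length and distance by $qd/(q-1)=n$.

\smallskip\noindent\textbf{(ii).} Here \eqref{E:plotkin} holds with equality, so by Lemma~\ref{L:upper} every distance would equal the odd number $d$. But the three distances among any three binary words have an even sum.

\smallskip\noindent\textbf{(iii).} For $n=q+1$ and $d=q$, equality holds in \eqref{E:plotkin} at $M=q^2$, and \eqref{E:simple} shows that $P_q(q+1,q)=q^2$. By Lemma~\ref{L:upper}, a code of this size is equivalent to $q+1$ partitions of $q^2$ points into sets of size $q$, with each pair of points together in exactly one set. This is an affine plane of order $q$.
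\end{proof}

\section{Conclusion}\label{S:conc}

For fixed $q$, the part of the Plotkin range that we have not settled is the window $0<d-(1-\frac1q)n<C\log^{11}n$. We have not tried to optimise the exponent 11, which comes mainly from the repair of the last $T$ rows. Removing the window altogether would be very hard. For $q=2$, the case $n=4a-1$, $d=2a$ is equivalent to the existence of a Hadamard matrix of order $4a$.

Our results can also be stated for designs. By Lemma~\ref{L:upper} and Theorem~\ref{T:fixed}, for fixed $q\geq3$ and $v=kq$ with $k\geq2$, a resolvable $(v,k,\lambda)$-design (possibly with repeated blocks) exists whenever $\lambda(v-1)/(k-1)$ is an integer that is at least $Cv\log^{11}v$. Similarly, Theorem~\ref{T:large} shows that, for fixed $k$ and large $M$, a decomposition of $\lambda K_M$ into copies of $F$ exists whenever $|F|$ divides $\lambda\binom M2$. This settles the asymptotic existence of class-uniformly resolvable designs with two consecutive block sizes.

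Finally, it would be interesting to know how fast $M/q$ may grow in Theorem~\ref{T:large}. Theorem~\ref{T:fail}(iii) rules out $M=q^2$, but we know of no obstruction when $M\leq q^{2-\epsilon}$ and $q$ is large.

\end{document}
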